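\documentclass[12pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mb}{\mathsf{b}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
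\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Vac}{Vac}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Vacua of the D2-D2-D2-D6 quiver and Hilbert schemes of cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every $N$ and generic couplings, the D2-D2-D2-D6 quiver with charges $(1,1,1,N)$ has finitely many vacua, all nondegenerate, and that their number is the Jacobi form coefficient predicted by U-duality. Counted with multiplicity, the number is the same at every coupling outside an explicit list of hypersurfaces. We also count the vacua when the cubic terms of the superpotential are varied, and find that the predicted number singles out their physical values. The vacua arise from Hilbert schemes of points on affine cubic surfaces.
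\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a complex vector space of dimension $N$. Consider endomorphisms $X_i$ of $V$, vectors $u_i\in V$, covectors $v_i\in V^*$, and scalars $\delta_i$ and $z_{ij}$, where $i\neq j$ run over $\{1,2,3\}$. A \emph{vacuum} is a critical point of
\begin{equation}\label{eq:W}
\begin{split}
W={}&\tr X_1[X_2,X_3]+\sum_i v_iX_iu_i+\sum_{i\ne j}z_{ij}v_ju_i+\kappa_+z_{12}z_{23}z_{31}-\kappa_-z_{13}z_{32}z_{21}\\
&+\sum_i\delta_i(z_{jk}z_{kj}-b_i)-\sum_i c_i\tr X_i,
\end{split}
\end{equation}
taken up to the action of $\GL(V)\times(\C^\times)^3$. Whenever $i,j,k$ appear together they form a cyclic permutation of $1,2,3$. The constants $\kappa_\pm$ are the cubic couplings, and $b_i,c_i$ are the linear couplings.

For $\kappa_+=\kappa_-=1$, this is the superpotential which Chowdhury, Garavuso, Mondal and Sen \cite{CGMS1,CGMS2} attach to three D2-branes and $N$ D6-branes on a six-torus. Its vacua are meant to be the microstates of a black hole in $\mathcal N=8$ supergravity. They conjectured that for generic $b,c$ the vacua are isolated, which says that the microstates have zero angular momentum. U-duality then predicts their number. It is a coefficient of the weak Jacobi form of weight $-2$ and index $1$, obtained in a dual frame by Shih, Strominger and Yin \cite{SSY}, and equals
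\begin{equation}\label{eq:prediction}
2\sum_{m\geq0}p_6(N-m(m+1)),\qquad\text{where}\quad\sum_n p_6(n)q^n=\prod_{n>0}(1-q^n)^{-6}.
\end{equation}

The values $12,56,208$ for $N\le3$ were confirmed in \cite{CGMS1,CGMS2}. Chowdhury and Maji \cite{CM1} found $684$ for $N=4$, and continued the computations in \cite{CM2}. Recently, Shi and Turiaci \cite{ST} derived the predicted formula for general $N$ from the quiver, using an expansion in a small parameter and a relation with a modified Calogero--Moser system. The first derivation of \eqref{eq:prediction} from \eqref{eq:W} is thus theirs.

Here we give a mathematical proof of the conjecture for these charges, and extend it in two directions. First, we let the cubic couplings vary. Under a mild condition on $\kappa_\pm$, Theorem \ref{thm:main} says that for generic $b,c$ all vacua are nondegenerate and their number is
\begin{equation}\label{eq:answer}
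2\sum_{m\geq0}(1+\nu m)\,p_6(N-m(m+1)),
\end{equation}
where $\nu\in\{0,1,2\}$ is the number of the couplings $\kappa_+,\kappa_-$ which differ from $1$. In \cite{CGMS2} the cubic terms are determined up to one choice of sign, which is made by comparing with \eqref{eq:prediction} for small $N$. Formula \eqref{eq:answer} shows that, in its range of validity, agreement for a single $N\ge2$ forces $\kappa_+=\kappa_-=1$. Second, at these physical values we replace the word `generic' by an explicit condition. Theorem \ref{thm:explicit} says that the scheme of vacua is finite, of length \eqref{eq:prediction}, as soon as the ratios $b_i/c_i$ avoid finitely many relations with integer coefficients. To our knowledge both extensions are new. We make no claim about charges other than $(1,1,1,N)$.

The proof has two parts. At $c=0$ we identify the critical points of $W$ with sheaves on $\PP^2$ carrying a Higgs field, and then with rank one sheaves on cubic surfaces, by the spectral construction of \cite{BNR} in one dimension higher. Over smooth affine surfaces, the critical locus becomes a union of Hilbert schemes of $N-m(m+1)$ points. This is Theorem \ref{thm:Y} together with Corollary \ref{cor:crit}. Switching on $c$ adds a linear function with six critical points on each surface, and so produces six-tuples of partitions. One may view this as an affine version of the counting of D4-D0 bound states in \cite{MSW,SSY}, where a theta series and six sets of oscillators appear in the same way.

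It remains to show that no vacuum comes in from infinity. This is a real issue: by \eqref{eq:answer}, vacua do escape to infinity as $\kappa_\pm\to1$. We control them with two exact identities for the resolvent of $X_3$, similar in form to the loop equations of \cite{CDSW}. The outcome is Propositions \ref{prop:small} and \ref{prop:proper}.

\section{The quiver and its vacua}

\subsection{The equations}

Multiplying all variables by $\lambda$ and $(b,c)$ by $\lambda^2$ rescales $W$. We always take $b_i\neq0$, so we may and do assume that $b_1b_2b_3=1$.

The $\delta_i$ are Lagrange multipliers for the equations $z_{jk}z_{kj}=b_i$, which we impose from now on. We use the action of $(\C^\times)^3$, given on the $z_{ij}$ by $z_{ij}\mapsto t_iz_{ij}t_j^{-1}$, to set $z_{12}=z_{23}=1$. The $z_{ij}$ are then functions of the single variable
\[ \tau:=z_{12}z_{23}z_{31}\in\C^\times,\qquad\text{and}\qquad z_{13}z_{32}z_{21}=\tau^{-1}. \]
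Let $Z$ be the matrix $(z_{ij})$, with zeros on the diagonal. Differentiating $W$ in $X,u,v$ gives
\begin{gather}
[X_j,X_k]+u_iv_i=c_i,\label{eq:comm}\\
X_iu_i+\sum_lu_lz_{li}=0,\qquad v_iX_i+\sum_lz_{il}v_l=0.\label{eq:lin}
\end{gather}

\begin{definition}
Let $A_i:=z_{jk}v_ku_j-z_{kj}v_ju_k$, and let $d:=\tau+\tau^{-1}+A_2$.
\end{definition}

Evaluating $v_iX_iu_i$ by each half of \eqref{eq:lin} shows that $A_1=A_2=A_3$ on solutions. The last equation $\tau\partial_\tau W=0$ reads
\begin{equation}\label{eq:tau}
d=(1-\kappa_+)\tau+(1-\kappa_-)\tau^{-1}.
\end{equation}

\begin{remark}
The superpotential in \cite[(2.1)--(2.4)]{CGMS2} is $-\sqrt2\,W$ with $\kappa_\pm=1$. The dictionary is $X_i=\Phi^{(4)}_i-\Phi^{(i)}_i$, $u_i=Z^{(4i)}$, $v_i=Z^{(i4)}$, and $z_{ij}=-Z^{(ij)}$, except that $z_{13}=Z^{(13)}$. The couplings are $b=(-c^{(23)},c^{(13)},-c^{(12)})$ and $c_i=-c^{(i4)}$. Multiplying their $\mathcal W_2$ by $C$ gives $\kappa_\pm=C^{-2}$, and reversing the sign of their $\mathcal W_4$ gives $\kappa_\pm=-1$. Any other nonzero coefficients in front of the cubic terms of \eqref{eq:W} can be absorbed into $\kappa_\pm$ by rescaling the variables.
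\end{remark}

\subsection{Stability}

Call $(X,u,v,\tau)$ \emph{stable} if the $u_i$ generate $V$ under the $X_i$. The group $\GL(V)$ acts freely on the stable locus. By \cite{King}, the quotient $\cM$ is a smooth variety, projective over the affine quotient of the space of all $(X,u,v,\tau)$.

\begin{definition}
We write $\Vac(b,c)\subset\cM$ for the critical scheme of $W$.
\end{definition}

If $c_1\neq0$, then every solution of \eqref{eq:comm} is stable, since $[X_2,X_3]=c_1$ on the quotient of $V$ by the subspace which the $u_i$ generate. In this case $\Vac(b,c)$ is the scheme of all vacua. It is affine, being the quotient of an affine scheme by a free action of $\GL(V)$. The same trace argument shows that no nonzero invariant subspace is killed by all the $v_i$. Vacua are therefore simple representations of the quiver, and by \cite{King} the D-term equations impose no further condition.

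\subsection{Conditions on the couplings}

For $m\geq0$, put
\[ g_m(\sigma):=\sigma+\sigma^{-1}-(1-\kappa_+)\sigma^{2m+1}-(1-\kappa_-)\sigma^{-2m-1}. \]

\begin{definition}
The pair $(\kappa_+,\kappa_-)$ is admissible if $\kappa_+\kappa_-(\kappa_++\kappa_-)\neq0$ and the roots of $g_m$ in $\C^\times$ are simple whenever $m(m+1)\le N$.
\end{definition}

For an admissible pair, the extreme exponents of $g_m$ show that it has $2(1+\nu m)$ roots, with $\nu$ as in \eqref{eq:answer}. For every $m$ we have $g_m(\pm1)=\pm(\kappa_++\kappa_-)\neq0$. The pair $(1,1)$ is admissible, with roots $\pm\sqrt{-1}$. So is $(-1,-1)$, because $\cos\phi-2\cos(2m+1)\phi$ changes sign $4m+2$ times around the circle. It follows that a general pair is admissible.

\begin{definition}\label{def:resonant}
Suppose all $c_i\ne0$, and let $r_i:=b_i/c_i$. We call $(b,c)$ resonant if
\begin{equation}\label{eq:resonance}
a\,r_i=n\qquad\text{or}\qquad a(r_ir_j-n)+n(r_j-r_i)=2h
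\end{equation}
for some $i\neq j$ and some integers with $1\le n\le N$, $|a|\le N+1$ and $|h|\le N^2$.
\end{definition}

\section{Framed sheaves and Higgs fields}

Throughout this section and the next, $c=0$. Let $Y\subset\cM$ be the subscheme cut out by \eqref{eq:comm} and \eqref{eq:lin}. We leave \eqref{eq:tau} aside for the moment, so that $Y$ does not depend on $\kappa_\pm$.

\subsection{Monads}

Collect the $u_i$ and $v_i$ into maps $u:\C^3\to V$ and $v:V\to\C^3$, and set
\[ L=X_3,\qquad B_1=X_1-X_3,\qquad B_2=X_2-X_3. \]
Equations \eqref{eq:comm} become
\begin{equation}\label{eq:adhm}
[B_1,B_2]+uv=0,\qquad [L,B_1]=-u_2v_2,\qquad [L,B_2]=u_1v_1.
\end{equation}
The first is the ADHM equation. By the other two and \eqref{eq:lin}, the subspace generated by the $u_i$ under $B_1,B_2$ is preserved by $L$. Our stability condition is thus the usual one for $(B_1,B_2,u,v)$.

On $\PP^2$, with coordinates $(x_0:y_1:y_2)$, write $\hat B_i=x_0B_i-y_i$ and consider
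\begin{equation}\label{eq:monad}
V\otimes\cO(-1)\xrightarrow{\ \ma\ }(V\oplus V\oplus\C^3)\otimes\cO\xrightarrow{\ \mb\ }V\otimes\cO(1),
\end{equation}
where $\ma=(\hat B_1,\hat B_2,x_0v)^T$ and $\mb=(-\hat B_2,\hat B_1,x_0u)$. We use the following form of the ADHM construction; see \cite[Chapter 2]{Nak} and \cite[Section 2]{NY}. For a stable solution of the ADHM equation, \eqref{eq:monad} has cohomology only in the middle. This cohomology is a torsion-free sheaf $\cE$ of rank $3$ with $\chi(\cE)=3-N$, framed along the line at infinity $x_0=0$. Stable solutions modulo $\GL(V)$ form the fine moduli space of such framed sheaves. The sheaf is locally free exactly when $\ker v$ contains no nonzero subspace invariant under $B_1,B_2$.

\subsection{Higgs fields}

Let $\iota_1,\iota_2$ be the first two diagonal matrix units of $\End\C^3$, and let $\theta_\infty=-y_1\iota_1-y_2\iota_2$.

\begin{definition}
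A Higgs field on $\cE$ is a map $\theta:\cE\to\cE(1)$ which restricts to $\theta_\infty$ at infinity.
\end{definition}

In the next two lemmas we allow $Z$ to be an arbitrary $3\times3$ matrix, and we work over any affine base of finite type.

\begin{lemma}\label{lem:higgs}
Higgs fields on $\cE$ are in bijection with pairs $(L,Z)$ satisfying \eqref{eq:lin} and \eqref{eq:adhm}.
\end{lemma}

\begin{proof}
The line bundles $\cO(n)$ with $n\ge-1$ have no higher cohomology. Hence maps $\cE\to\cE(1)$ are chain maps $(\phi_{-1},\phi_0,\phi_1)$ from \eqref{eq:monad} to its twist, taken modulo those of the form $(h\ma,\ \ma h+h'\mb,\ \mb h')$ with $h,h'$ constant.

There is a unique choice of the $V\oplus V$ components of $h,h'$ which makes $\phi_{\pm1}$ vanish at infinity. Then $\phi_0\ma=0$ and $\mb\phi_0=0$ at infinity. As $\phi_0$ is linear in $y_1,y_2$, its $V\oplus V$ block vanishes there, and its off-diagonal blocks are removed by a unique choice of the $\C^3$ components of $h,h'$. So a Higgs field has a unique representative
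\[ \phi_{-1}=x_0L,\qquad \phi_0=(0\oplus0\oplus\theta_\infty)+x_0\Theta,\qquad\phi_1=x_0L' \]
with $L,L',\Theta$ constant. Divide the identities $\phi_0\ma=\ma\phi_{-1}$ and $\mb\phi_0=\phi_1\mb$ by $x_0$. The coefficients of $y_1,y_2$ say that $L'=L$ and
\[ \Theta=\begin{pmatrix}L&0&u\iota_2\\0&L&-u\iota_1\\-\iota_1v&-\iota_2v&-Z\end{pmatrix} \]
for some $Z$. The coefficients of $x_0$ are then \eqref{eq:lin} and the last two equations of \eqref{eq:adhm}.
\end{proof}

Introduce a further variable $x_3$, and put $x_1=x_3+y_1$ and $x_2=x_3+y_2$.

\begin{lemma}\label{lem:charpoly}
Near any point at infinity, $\cE$ has a frame extending the framing in which
\begin{equation}\label{eq:frame}
x_3-\theta=\diag(x_1,x_2,x_3)+x_0Z+O(x_0^2).
\end{equation}
Moreover, $\det(x_3-\theta)=\det\big(\diag(x_1,x_2,x_3)+x_0Z\big)+A_1x_0^3$.
\end{lemma}

\begin{proof}
Where $\hat B_1$ is invertible, each section of $\cE$ has a unique representative $(0,p,w)$ in $\ker\mb$, and $w$ determines $p$. Apply $\phi_0$ and subtract an element of the image of $\ma$ to return to this form. The result is
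\[ x_3-\theta=\diag(x_1,x_2,x_3)+x_0Z+x_0^2\,[\iota_2,\ v(y_1-x_0B_1)^{-1}u]. \]
This and the analogous computation where $\hat B_2$ is invertible give \eqref{eq:frame}.

In each fibre over the base, $\cE$ is locally free away from finitely many points. The determinant is therefore a polynomial. To find it, we expand in $y_1^{-1}$ with $x_0,x_2,x_3$ fixed and discard negative powers. The commutator is $O(y_1^{-1})$, so it can only contribute through the product of $-x_1$ with the $(2,3)$ and $(3,2)$ entries. That contribution is $(z_{23}v_3u_2-z_{32}v_2u_3)x_0^3$.
\end{proof}

\subsection{The spectral surface}

\begin{definition}
Let $\bar S_d\subset\PP^3$ be the cubic surface
\[ x_1x_2x_3-x_0^2(b_1x_1+b_2x_2+b_3x_3)+d\,x_0^3=0, \]
and let $S_d$ be its affine part $x_0=1$.
\end{definition}

At a singular point of $S_d$ we would have $x_jx_k=b_i$, hence $x_1x_2x_3=\pm1$ and $d=\pm2$. We assume from now on that $d\neq\pm2$. The plane $x_0=0$ meets $\bar S_d$ in the three lines $\ell_i=\{x_0=x_i=0\}$. The singularities of $\bar S_d$ are three ordinary nodes, at the vertices of this triangle.

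\begin{definition}
A torsion-free rank one sheaf on $\bar S_d$ is split if its restriction to $x_0=0$ is isomorphic to $\cO_{\ell_1}\oplus\cO_{\ell_2}\oplus\cO_{\ell_3}$.
\end{definition}

Write $Y_d$ for the scheme-theoretic fibre of the function $d$ on $Y$.

\begin{proposition}\label{prop:spectral}
The points of $Y_d$ correspond bijectively to the split sheaves $\cF$ on $\bar S_d$ with $\chi(\cF)=3-N$. A flat family of such sheaves over a reduced base, with $d$ allowed to vary, defines a morphism to $Y$. The tangent space of $Y_d$ at $\cF$ embeds into the space of first order deformations of $\cF$ on $\bar S_d$ whose restriction to $x_0=0$ is trivial.
\end{proposition}

\begin{proof}
The projection $\pi:\bar S_d\to\PP^2$ given by $(x_0:y_1:y_2)$ is finite of degree three. For a point of $Y_d$, Lemma \ref{lem:charpoly} says that $\det(x_3-\theta)$ is the equation of $\bar S_d$. By Cayley--Hamilton, $\cE=\pi_*\cF$ for a sheaf $\cF$ on $\bar S_d$ on which $x_3$ acts by $\theta$. It is torsion-free of rank one, and the form of $\theta_\infty$ says that it is split.

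Conversely, a split sheaf gives a framed sheaf with a Higgs field whose characteristic polynomial is the equation of $\bar S_d$. By Lemma \ref{lem:charpoly}, the resulting $Z$ has $z_{ii}=0$ and $z_{jk}z_{kj}=b_i$. The framing is unique up to automorphisms of $(\cO^3,\theta_\infty)$. These form the torus $(\C^\times)^3$ which we used to normalise $Z$. In a family, such a framing exists locally on the base, which proves the second claim.

Both lemmas hold over $\C[\epsilon]/\epsilon^2$. A tangent vector thus gives a deformation of $\cF$ on $\bar S_d$, trivial at infinity, from which it can be recovered in the same way.
\end{proof}

\begin{lemma}\label{lem:trace}
The double dual $\cF^{\vee\vee}$ corresponds to a solution $(\bar X,\bar u,\bar v)$ on a quotient of $V$, with the same $\tau$. We have
\[ \tr X_i=\tr\bar X_i+\sum_{p\in S_d}\operatorname{length}(\cF^{\vee\vee}/\cF)_p\;x_i(p). \]
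\end{lemma}

\begin{proof}
Let $V_0$ be the largest subspace of $\ker v$ invariant under $B_1,B_2$. By \eqref{eq:lin} and \eqref{eq:adhm}, $V_0+LV_0$ is another such subspace, so $L$ preserves $V_0$. The solution descends to $V/V_0$, where it defines a locally free sheaf $\bar\cE$. The Koszul complex of $V_0$ is a subcomplex of \eqref{eq:monad}, preserved by $\phi$. We obtain an exact sequence $0\to\cE\to\bar\cE\to V_0\to0$ compatible with the Higgs fields, in which $x_i$ acts on $V_0$ by $X_i$. Hence $\bar\cE=\cE^{\vee\vee}=\pi_*\cF^{\vee\vee}$, and the formula follows.
\end{proof}

\section{Sheaves on cubic surfaces}

\subsection{Reflexive split sheaves}

Write $d=\sigma+\sigma^{-1}$, with $\sigma\neq\pm1$. For $N=0$ the scheme $Y_d$ has two points, $\tau=\sigma$ and $\tau=\sigma^{-1}$. Call the corresponding sheaves $\cL_0$ and $\cL_{-1}$. Each is the cokernel of a matrix $\diag(x_1,x_2,x_3)+x_0Z$.

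They are invertible away from the nodes. Near the node $(0:0:0:1)$ we may set $x_3=1$ and eliminate the third generator, leaving the presentation matrix
\[ \begin{pmatrix}x_1-b_2x_0^2&x_0(z_{12}-x_0z_{13}z_{32})\\x_0(z_{21}-x_0z_{23}z_{31})&x_2-b_1x_0^2\end{pmatrix}. \]
The two factors in parentheses are units whose product depends only on $b$ and $d$. The same holds at the other nodes. So $\cL_0$ and $\cL_{-1}$ are locally isomorphic, even as families over $\sigma$, and $\cN:=\mathcal{H}om(\cL_{-1},\cL_0)$ is a family of line bundles.

\begin{definition}
For $m\in\Z$, let $\cL_m(\sigma):=\cL_0\otimes\cN^m$.
\end{definition}

\begin{lemma}\label{lem:reflexive}
The sheaves $\cL_m(\sigma)$ for $m\in\Z$ are distinct, and they are all the reflexive split sheaves on $\bar S_d$. We have $\chi(\cL_m)=3-m(m+1)$ and $\cL_m(\sigma^{-1})=\cL_{-1-m}(\sigma)$.
\end{lemma}

\begin{proof}
A split sheaf needs two generators at each node, and the local class group of a node has order two. A reflexive split sheaf is thus locally isomorphic to $\cL_0$. It follows that these sheaves form a torsor under the group $\Lambda$ of line bundles on $\bar S_d$ which have degree zero on each $\ell_i$.

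The minimal resolution of $\bar S_d$ is a weak del Pezzo surface of degree three, whose Picard lattice is unimodular of rank $7$. The lines and the exceptional curves form a hexagon with self-intersections alternating between $-1$ and $-2$, and $\Lambda$ is its orthogonal complement. The Gram determinant of the hexagon is $-2$. So it spans a primitive sublattice of rank $6$, and by the Hodge index theorem $\Lambda$ is generated by a class $\alpha$ with $\alpha^2=-2$.

By Riemann--Roch, $\chi(\cL_0\otimes\alpha^m)$ is a quadratic polynomial in $m$ with leading term $-m^2$. It is at most $3$, being the Euler characteristic of a framed sheaf of rank $3$. By Proposition \ref{prop:spectral}, it equals $3$ exactly for $\cL_0$ and $\cL_{-1}$. These two maxima must occur at consecutive integers. Hence $\cN$ generates $\Lambda$, and the remaining claims follow.
\end{proof}

\begin{lemma}\label{lem:tau}
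The solution corresponding to $\cL_m(\sigma)$ has $\tau=\sigma^{2m+1}$.
\end{lemma}

\begin{proof}
Let $\cF$ be split, let $p=\ell_i\cap\ell_j$ be a node with maximal ideal $\mathfrak m$, and set $x_k=1$. The frame in \eqref{eq:frame} gives generators $s_1,s_2,s_3$ of $\cF$, whose relations are the columns of $x_3-\theta$. One column expresses $s_k$ as a multiple of $x_0$. The other two have linear parts $x_js_j+z_{ij}x_0s_i$ and $x_is_i+z_{ji}x_0s_j$. Thus $z_{ij}$ is the unique scalar with
\[ x_js_j+z_{ij}x_0s_i\in\mathfrak m^2\cF. \]
This condition involves only the values at $p$ of the framing vectors.

Choose trivialisations $n_i$ of $\cN|_{\ell_i}$. Tensoring with $\cN$ multiplies $z_{ij}$ by $n_j(p)/n_i(p)$. It therefore multiplies $\tau$ by a constant independent of $\cF$. Taking $\cF=\cL_{-1}$, we see that the constant is $\sigma^2$.
\end{proof}

\subsection{The critical locus at $c=0$}

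For $m\geq0$, let $\cH_m$ be the relative Hilbert scheme of $N-m(m+1)$ points on the surfaces $S_{\sigma+\sigma^{-1}}$, over the base $\sigma\in\C^\times\setminus\{\pm1\}$. It is empty if $m(m+1)>N$.

\begin{theorem}\label{thm:Y}
The map $(\sigma,\xi)\mapsto\cL_m(\sigma)\otimes I_\xi$ is an isomorphism from $\bigsqcup_{m\ge0}\cH_m$ to the open subscheme $d\neq\pm2$ of $Y$. On $\cH_m$ we have $d=\sigma+\sigma^{-1}$ and $\tau=\sigma^{2m+1}$.
\end{theorem}

\begin{proof}
A split sheaf is reflexive near infinity, since $\cE$ is locally free there. By Proposition \ref{prop:spectral} and Lemma \ref{lem:reflexive}, the map is a bijective morphism. The value of $\tau$ is given by Lemmas \ref{lem:trace} and \ref{lem:tau}.

Let $\cF=\cL_m\otimes I_\xi$, with $\xi$ of length $n$. We claim that the tangent space of $Y_d$ at $\cF$ has dimension at most $2n$. Since $\mathcal{H}om(\cF,\cF)=\cO$ and $H^1(\bar S_d,\cO)=0$, the group $\Ext^1_{\bar S_d}(\cF,\cF)$ embeds into the sum of the local $\Ext^1$ groups at the points of $\xi$ and at the nodes. The points of $\xi$ contribute the tangent space of $\Hilb^nS_d$, of dimension $2n$.

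The completed local ring of a node has a single non-free indecomposable maximal Cohen--Macaulay module $M$, which has rank one and two generators \cite{Yos}. A deformation of $\cF$ which is trivial at infinity gives an extension of $M$ by $M$ needing four generators. Its middle term is then $M\oplus M$. A short exact sequence of finitely generated modules whose middle term is isomorphic to the sum of the outer terms is split \cite{Miy}. So the nodes contribute nothing, and the claim follows.

The tangent space of $Y$ at $\cF$ thus has dimension at most $2n+1$. On the other hand, $\cH_m$ is smooth of dimension $2n+1$ and maps injectively to $Y$. Hence $Y$ is smooth of this dimension at $\cF$. An injective morphism between smooth complex varieties of equal dimension is an open immersion, and this finishes the proof.
\end{proof}

On $\cH_m$, equation \eqref{eq:tau} becomes $g_m(\sigma)=0$. We deduce the following.

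\begin{corollary}\label{cor:crit}
Let $(\kappa_+,\kappa_-)$ be admissible. The open subscheme $d\neq\pm2$ of $\Vac(b,0)$ is smooth, and equals
\[ \bigsqcup_{m\ge0}\ \bigsqcup_{g_m(\sigma)=0}\Hilb^{N-m(m+1)}S_{\sigma+\sigma^{-1}}. \]
\end{corollary}

\subsection{Linear functions on Hilbert schemes}

Let $\gamma\in(\C^\times)^3$ be such that the three ratios $b_i/\gamma_i$ are distinct. By Lemma \ref{lem:trace}, the restriction of $\sum\gamma_i\tr X_i$ to each of these Hilbert schemes differs by a constant from
\[ H_\gamma(\xi):=\sum_p\operatorname{length}(\cO_{\xi,p})\ \gamma\cdot x(p). \]

\begin{lemma}\label{lem:morse}
Fix $b$ and $d\neq\pm2$. For $\gamma$ in a dense Zariski open set, $H_\gamma$ has exactly $p_6(n)$ critical points on $\Hilb^nS_d$, all of them nondegenerate.
\end{lemma}

\begin{proof}
We begin with $n=1$. The critical scheme is given by $x_jx_k=p_i$ on $S_d$, where $p_i=b_i+s\gamma_i$ and $s$ is a multiplier. No two of the $p_i$ vanish together, so no $x_i$ vanishes. Put $y=x_1x_2x_3$, so that $x_i=y/p_i$. The critical scheme becomes the zero scheme of
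\[ p_1p_2p_3-\sum_ib_ip_jp_k+d\,y \]
on the curve $y^2=p_1p_2p_3$. This function is nonzero where $y=0$, and has a pole of order six at the unique point at infinity. So the scheme has length six. By Sard's theorem it is reduced for general $\gamma$.

For any $n$, a neighbourhood of $\xi$ in the Hilbert scheme is analytically a product over the support of $\xi$, and $H_\gamma$ is a sum over the factors. If $\gamma\cdot x$ is a local coordinate at some point of the support, translating along it shows that $\xi$ is not critical. At each of the six critical points, choose coordinates in which $\gamma\cdot x$ is $t_1t_2$ plus a constant. The corresponding function on $\Hilb\C^2$ is the Hamiltonian of the action $(t_1,t_2)\mapsto(\lambda t_1,\lambda^{-1}t_2)$ for the standard symplectic form. The fixed points of this action are the monomial ideals. Its tangent weights are the hook lengths and their negatives, so none is zero \cite[Chapter 5]{Nak}. The critical points of $H_\gamma$ are thus nondegenerate, and are indexed by six-tuples of partitions of total size $n$.
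\end{proof}

The same fixed points index equilibria on Calogero--Moser spaces; see \cite{Wil,FV}.

\section{Resolvents}

We now let $c$ be arbitrary, and fix a solution of \eqref{eq:comm} and \eqref{eq:lin}. Everything we prove about $X_3$ has analogues for $X_1$ and $X_2$, obtained by permuting the indices cyclically. This does not change $d$ or $\tau$.

\subsection{Two identities}

\begin{definition}
Let $R=(t-X_3)^{-1}$, $\rho=\tr R$, $T=\tr(RX_2)$ and $G_{ij}=v_iRu_j$. Define rational functions of $t$ by
\[ e=z_{12}-\frac{z_{13}z_{32}}t,\qquad f=z_{21}-\frac{z_{23}z_{31}}t,\qquad E=e+G_{12},\qquad F=f-G_{21}, \]
\[ U_0=b_3-\frac dt+\frac{b_1b_2}{t^2},\qquad U=U_0-c_1c_2\tr R^2. \]
\end{definition}

With $Q=\det(t-X_3)$, we can write $E=z_{12}P_E/tQ$ and $F=z_{21}P_F/tQ$, where $P_E,P_F$ are monic polynomials of degree $N+1$. Put $\beta=b_2c_1+b_1c_2$. A prime denotes $d/dt$, and $\equiv$ denotes equality modulo the span of $t^{-1}$ and $t^{-2}$.

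\begin{proposition}\label{prop:loop}
We have $EF=U$, and
\begin{equation}\label{eq:loop}
c_2T'\equiv U\frac{F'}F+\frac{b_1b_2}{t^3}-\Big(c_3-\frac\beta{t^2}\Big)\rho+b_1c_2\Big(\frac\rho t\Big)'-\frac{c_1c_2}2\rho''.
\end{equation}
\end{proposition}

\begin{proof}
Equations \eqref{eq:comm} give $G_{11}=c_1\rho$, $G_{22}=c_2\rho$ and
\begin{equation}\label{eq:XR}
[X_1,R]=Ru_2v_2R-c_2R^2,\qquad[X_2,R]=c_1R^2-Ru_1v_1R.
\end{equation}
Since $tR=1+X_3R$, equations \eqref{eq:lin} give
\begin{equation}\label{eq:G3}
tG_{i3}=v_iu_3-G_{i1}z_{13}-G_{i2}z_{23},\qquad tG_{3i}=v_3u_i-z_{31}G_{1i}-z_{32}G_{2i}.
\end{equation}
Place the first half of \eqref{eq:XR} between $v_1$ and $u_1$, and use \eqref{eq:lin} and \eqref{eq:G3}. We get
\begin{align*}
G_{12}G_{21}-c_1c_2\tr R^2&=z_{21}G_{12}-z_{12}G_{21}+z_{31}G_{13}-z_{13}G_{31}\\
&=fG_{12}-eG_{21}+A_2/t.
\end{align*}
As $ef=U_0+A_2/t$, this says that $EF=U$.

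For the second identity, multiply $[X_1,X_2]+u_3v_3=c_3$ by $R$ and take the trace. Using the two halves of \eqref{eq:XR} in turn,
\begin{align*}
c_2T'&=G_{33}-c_3\rho-v_2RX_2Ru_2\\
&=G_{33}-c_3\rho+(v_2RX_2u_2)'-\tfrac12c_1c_2\rho''-G_{12}G_{21}'.
\end{align*}
By \eqref{eq:lin} and \eqref{eq:G3},
\[ v_2RX_2u_2=-eG_{21}+\frac{b_1c_2\rho-z_{32}v_2u_3}t,\qquad G_{33}\equiv\frac{\beta\rho}{t^2}+e'G_{21}+f'G_{12}. \]
After substitution, the terms involving $G_{12}$ or $G_{21}$ add up to $EF'-ef'$. Finally $EF'=UF'/F$ and $ef'\equiv-b_1b_2/t^3$.
\end{proof}

\begin{corollary}\label{cor:residue}
Let $D$ be a finite union of discs whose closure avoids $0$, with no eigenvalue of $X_3$ on its boundary. Then
\[ \frac1{2\pi\sqrt{-1}}\oint_{\partial D}U\frac{F'}F\,dt=\sum_{\lambda\in D}\Big(c_3-\frac\beta{\lambda^2}\Big), \]
where $\lambda$ runs over the eigenvalues of $X_3$ with multiplicity.
\end{corollary}

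\subsection{The eigenvalue zero}

\begin{lemma}\label{lem:zero}
Suppose all $c_i\neq0$. If $X_3$ is not invertible, then the second relation in \eqref{eq:resonance} holds for $(i,j)=(1,2)$ and some integers $n,a,h$ in the stated ranges.
\end{lemma}

\begin{proof}
Let $V_0$ be the generalised kernel of $X_3$, of dimension $n\ge1$. Compress $X_3,X_2,u_1,v_1$ to $V_0$ with the spectral projector, and call the results $X,X',u',v'$. Then $X$ is nilpotent and $[X',X]+u'v'=c_1$.

Decompose $V_0$ into modules $\C[X]/X^{n_l}$. After multiplying each by a unit, the component of $u'$ there is either zero or a power $X^{a_l}$. In the first case set $a_l=0$. Let $\Delta$ be the operator which multiplies $X^p$ in this summand by $p-a_l$. Then $[\Delta,X]=X$ and $\Delta u'=0$, and $h:=\tr\Delta$ is an integer with $|h|\le n^2$. Multiplying the commutation relation by $\Delta$ and taking the trace gives $\tr(XX')=-c_1h$.

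Put $a=1+\ord_0F$, so that $|a|\leq N$. The coefficient of $t^{-2}$ in $U$ at $t=0$ is $b_1b_2-nc_1c_2$. Comparing the coefficients of $t^{-3}$ in \eqref{eq:loop} gives
\[ -2c_2\tr(XX')=a(b_1b_2-nc_1c_2)+n(b_2c_1-b_1c_2). \]
Now divide by $c_1c_2$.
\end{proof}

\begin{remark}\label{rem:limit}
This proof uses only \eqref{eq:loop}, the fact that $F$ is a nonzero constant times a monic polynomial of degree $N+1$ divided by $tQ$, and the fact that $c_1-[X_2,X_3]$ has rank at most one. It will also be applied to a limit of solutions.
\end{remark}

\subsection{A criterion for convergence}

\begin{lemma}\label{lem:criterion}
Consider a sequence of points of $\Vac(b,c)$, with varying $b,c$. Suppose that $b$, $c$, $\tau^{\pm1}$ and the eigenvalues of $X_1,X_2,X_3$ remain bounded. Then a subsequence converges in $\cM$.
\end{lemma}

\begin{proof}
The $z_{ij}$ are bounded, and so is $d$, by \eqref{eq:tau}. The monic polynomial $P_EP_F=t^2Q^2U/b_3$ has bounded coefficients, and hence so do $P_E$ and $P_F$. Expanding $E$ and $F$ at infinity, we see that $v_1X_3^au_2$ and $v_2X_3^au_1$ are bounded for each $a\geq0$. The same holds for their cyclic permutations.

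Since $\cM$ is projective over the affine quotient, it is enough to find bounded representatives $(X,u,v)$. Choose representatives whose norm is at most twice the infimum over the orbit, and suppose that the norms tend to infinity. Divide by the norm and pass to a limit. We obtain a tuple $(X,u,v)$, all of whose translates have norm at least $1/2$, such that each $X_i$ is nilpotent and
\[ [X_j,X_k]=-u_iv_i,\qquad X_iu_i=0,\qquad v_iX_i=0,\qquad v_iX_k^au_j=v_jX_k^au_i=0. \]

We claim that $v_lwu_{l'}=0$ for all $l,l'$ and every word $w$ in the $X_i$. We argue by induction on the length $a$ of $w$. By the commutation relations and the inductive hypothesis, the order of the letters does not matter. So we may assume that $w$ contains neither $X_l$ nor $X_{l'}$. If $l\neq l'$, then $w$ is a power of the third matrix, and we are done. If $l=l'=i$, we extract coefficients from
\[ v_i(sX_j+s'X_k)^au_i=-\tr\big((sX_j+s'X_k)^a[X_j,X_k]\big)=0. \]

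Thus the $v_i$ vanish on the subspace $V'$ generated by the $u_i$. On $V'$ and on $V/V'$ the $X_i$ are commuting nilpotent operators, so they are strictly triangular in a basis adapted to $V'$. A diagonal one-parameter subgroup now drives $(X,u,v)$ to zero, which is a contradiction.
\end{proof}

\section{Compactness}

\subsection{Small values of $c$}

Fix an admissible pair $(\kappa_+,\kappa_-)$. Fix also $b$ and $\gamma\in(\C^\times)^3$ with distinct ratios $b_i/\gamma_i$. We study vacua with $c=\eps\gamma$ for small $\eps\neq0$.

Each $r_i$ is then of order $\eps^{-1}$. The second relation in \eqref{eq:resonance} would force first $a=0$ and then $n=0$. So $X_3$ is invertible, by Lemma \ref{lem:zero}. It follows that $F$ has a simple pole at $0$ with residue $-z_{23}z_{31}$. Since $F(\infty)=z_{21}$, we obtain
\begin{equation}\label{eq:product}
\tau=b_3\prod_{p\in\C^\times}p^{\,\ord_pF},\qquad\sum_{p\in\C^\times}\ord_pF=1.
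\end{equation}

We next locate the zeros and poles of $F$. Write $d=\sigma+\sigma^{-1}$ and $s_\pm=\sigma^{\pm1}/b_3$, so that $U_0=b_3(t-s_+)(t-s_-)/t^2$. We do not yet know that $\sigma$ is bounded. Call $t\in\C^\times$ \emph{$\eta$-regular} if $|t-s_\pm|\geq\eta|s_\pm|$ for both signs. Put $w(t)=\min(1,|t|)$.

\begin{lemma}\label{lem:cluster}
For each $0<\eta\le1/4$ there is a constant $K$ such that the following holds for all small $\eps$ and all vacua. Let $\cD$ be the union of the open discs of radius $K|\eps|w(\lambda)$ about the eigenvalues $\lambda$ of $X_3$.
\begin{enumerate}
\item Every $\eta$-regular zero or pole of $F$ lies in $\cD$.
\item If a component of $\cD$ contains a $2\eta$-regular point, then it contains equally many zeros and poles of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Implied constants may depend on $\eta,N,b,\gamma$, but not on $K$, $\eps$ or the vacuum. At an $\eta$-regular point we have $|t-s_\pm|\geq\frac\eta3(|t|+|s_\pm|)$. As $s_+s_-$ is fixed, this gives
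\begin{equation}\label{eq:U0}
1/U_0(t)=O(w(t)^2),\qquad U_0'(t)/U_0(t)=O(1/|t|).
\end{equation}
By Proposition \ref{prop:loop}, a zero or pole of $F$ in $\C^\times$ is either an eigenvalue or a solution of $U_0=c_1c_2\tr R^2$. If it is $\eta$-regular, \eqref{eq:U0} puts it within $C_0|\eps|w(\lambda)$ of an eigenvalue $\lambda$, for a constant $C_0$. Taking $K\geq2C_0$ proves the first claim.

Let $\eps$ be small in terms of $K$. Let $D$ be a component as in the second claim, and let $\lambda\in D$ be an eigenvalue. The diameter and the boundary length of $D$ are $O(K|\eps|w(\lambda))$. A point of $\partial D$ is at distance at least $K|\eps|w(\lambda)/2$ from each eigenvalue, and at least half of this from each $\eta$-regular zero or pole of $F$. It is at distance at least $\eta|\lambda|/4$ from $0$ and from all points which are not $\eta$-regular. Since $F$ has at most $2N+2$ zeros and poles,
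\[ \oint_{\partial D}|F'/F|\,|dt|=O(1). \]
By \eqref{eq:U0}, on $\partial D$ we have $U=U_0(\lambda)(1+O(K|\eps|+K^{-2}))$. The sum in Corollary \ref{cor:residue} is $O(|\eps|w(\lambda)^{-2})$, and hence is $O(|\eps U_0(\lambda)|)$. Dividing that corollary by $U_0(\lambda)$, we find
\[ \sum_{p\in D}\ord_pF=O(K|\eps|+K^{-2}). \]
This integer vanishes if we take first $K$ large and then $\eps$ small.
\end{proof}

\begin{proposition}\label{prop:small}
Any sequence of vacua with $c=\eps\gamma$ and $\eps\to0$ has a subsequence converging in $\cM$ to a point with $d\neq\pm2$.
\end{proposition}

\begin{proof}
We first bound $\tau$. In \eqref{eq:product}, the components of $\cD$ which contain a $2\eta$-regular point have total order zero, and contribute a factor tending to $1$. Every other $p$ lies within $2\eta|s_\pm|$ of $s_+$ or $s_-$, and the orders of these points add up to $1$. We have $b_3s_+^{l}s_-^{1-l}=\sigma^{2l-1}$, and $\eta$ is arbitrary. So after passing to a subsequence, and inverting $\sigma$ if necessary, there is an $m\geq0$ with
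\[ \tau/\sigma^{2m+1}\to1. \]
Now use \eqref{eq:tau}, and suppose that $\sigma\to\infty$. If $m=0$, we get $\kappa_+=0$. If $m>0$, the right side of \eqref{eq:tau} either outgrows the left side or, when $\kappa_+=1$, tends to zero. All of these are impossible, and the case $\sigma\to0$ is symmetric. We may therefore assume that $\sigma$ converges in $\C^\times$. Its limit is a root of $g_m$, so it is not $\pm1$. Thus $\tau^{\pm1}$ are bounded, and $d$ tends to a limit other than $\pm2$.

Suppose next that an eigenvalue $\lambda$ of $X_3$ tends to infinity. Let $D$ be the component containing $\lambda$ of the union of the unit discs about the eigenvalues, and let $n\geq1$ be the number of eigenvalues in $D$. Take $\eta=1/4$. All points of $D$ are eventually $2\eta$-regular, and each component of $\cD$ is either contained in $D$ or disjoint from it. On $\partial D$ both $\tr R^2$ and $F'/F$ are bounded, so Corollary \ref{cor:residue} gives
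\[ n\eps\gamma_3+O(|\eps|/|\lambda|^2)=\sum_{p\in D}U_0(p)\ord_pF+O(|\eps|^2). \]
By Lemma \ref{lem:cluster}, the zeros and poles in $D$ can be paired off at distance $O(|\eps|)$. Since $U_0'=O(|\lambda|^{-2})$ on $D$, the sum is $O(|\eps|/|\lambda|^2)$. Dividing by $\eps$ and passing to the limit gives $\gamma_3=0$, a contradiction.

The same argument bounds the eigenvalues of $X_1$ and $X_2$. We conclude by Lemma \ref{lem:criterion}.
\end{proof}

\subsection{Non-resonant couplings}

We will need one fact about the Calogero--Moser space of pairs of $N\times N$ matrices $(X,X')$ with $1-[X',X]$ of rank one, taken up to conjugation. The map which sends a pair to its two characteristic polynomials is finite \cite[Sections 4 and 11]{EG}.

\begin{proposition}\label{prop:proper}
Let $\kappa_+=\kappa_-=1$. If the couplings $(b,c)$ of a sequence of vacua converge to a non-resonant point, then a subsequence of the vacua converges in $\cM$.
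\end{proposition}

\begin{proof}
Here $d=0$, so $U_0=b_3+O(t^{-2})$. Suppose that an eigenvalue $\lambda$ of $X_3$ tends to infinity. As in Lemma \ref{lem:cluster}, the large zeros and poles of $F$ lie within a fixed distance $C_0$ of the eigenvalues. Take discs of radius $K\geq2C_0$ about the eigenvalues, and let $D$ be the component of their union which contains $\lambda$. On $\partial D$ we have $U=b_3+O(K^{-2})+o(1)$, and the integral of $|F'/F|$ is bounded independently of $K$. Corollary \ref{cor:residue} gives
\[ nc_3=ab_3+O(K^{-2})+o(1), \]
where $1\leq n\leq N$, and $a=\sum_{p\in D}\ord_pF$ satisfies $|a|\leq N+1$. For large $K$ this contradicts non-resonance. So the eigenvalues of $X_3$, and likewise those of $X_1$ and $X_2$, are bounded.

The pair $(X_3,X_2/c_1)$ lies in the Calogero--Moser space. By the fact above, we may conjugate and pass to a subsequence so that $X_2$ and $X_3$ converge. The polynomial $P_F$ is a monic factor of $t^2Q^2U/b_3$, so we may assume that it converges as well. Identity \eqref{eq:loop} passes to the limit. By Lemma \ref{lem:zero} and Remark \ref{rem:limit}, the limit of $X_3$ is invertible.

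Thus $Q(0)$ is bounded away from zero. So is $P_F(0)$, because $P_E$ is bounded and $P_E(0)P_F(0)=b_1b_2Q(0)^2/b_3$. The residue of $F$ at zero gives $\tau=-b_3P_F(0)/Q(0)$. Hence $\tau^{\pm1}$ are bounded, and Lemma \ref{lem:criterion} applies.
\end{proof}

\section{The number of vacua}

\subsection{Perturbing a smooth critical locus}

\begin{lemma}\label{lem:bott}
Let $W_0$ and $H$ be holomorphic functions on a complex manifold, and let $y$ be a smooth point of the critical scheme $C$ of $W_0$. Work in a small fixed neighbourhood of $y$, with $\eps\neq0$ sufficiently small. If $y$ is not a critical point of $H|_C$, then $W_0-\eps H$ has no critical point. If $y$ is a nondegenerate critical point of $H|_C$, then $W_0-\eps H$ has exactly one critical point, and it is nondegenerate.
\end{lemma}

\begin{proof}
Choose coordinates $(p,q)$ with $C=\{q=0\}$. Smoothness of the scheme $C$ means that the Hessian of $W_0$ in $q$ is invertible. The equations $\partial_q(W_0-\eps H)=0$ thus have a unique solution $q=q(p,\eps)$, which is $O(\eps)$. Since $\partial_pW_0$ vanishes to second order along $C$, the remaining equations take the form $\eps\,(\partial_pH(p,0)+O(\eps))=0$. Divide by $\eps$ and apply the implicit function theorem.
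\end{proof}

\subsection{General cubic couplings}

\begin{theorem}\label{thm:main}
Let $(\kappa_+,\kappa_-)$ be admissible, and let $\nu$ be the number of its entries which differ from $1$. For $(b,c)$ in a dense Zariski open set, $\Vac(b,c)$ consists of
\[ 2\sum_{m\geq0}(1+\nu m)\,p_6(N-m(m+1)) \]
reduced points.
\end{theorem}

\begin{proof}
Fix $b$. Choose $\gamma$ so that Lemma \ref{lem:morse} holds for the finitely many surfaces in Corollary \ref{cor:crit}. For $c=\eps\gamma$ we have $W=W_0-\eps H$, where $W_0$ is the superpotential at $c=0$ and $H=\sum\gamma_i\tr X_i$. By Proposition \ref{prop:small}, as $\eps\to0$ every sequence of vacua accumulates on the smooth scheme of Corollary \ref{cor:crit}. By Lemma \ref{lem:bott}, for small $\eps$ the vacua are nondegenerate, and correspond bijectively to the critical points of $H$ on that scheme. By Lemma \ref{lem:morse}, these are indexed by an integer $m\geq0$, one of the $2(1+\nu m)$ roots of $g_m$, and six partitions of total size $N-m(m+1)$.

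The set of $(b,c)$ for which the conclusion holds is constructible. We have just shown that it is Zariski dense, so it contains a dense open set.
\end{proof}

\begin{corollary}
Let $N\geq2$. An admissible pair gives the number \eqref{eq:prediction} for generic $b,c$ if and only if $\kappa_+=\kappa_-=1$.
\end{corollary}

For instance, reversing the sign of $\tr X_1[X_2,X_3]$ in the physical superpotential replaces $12,56,208,684,\dots$ by $12,60,232,792,\dots$.

\subsection{The physical couplings}

Following \cite{CGMS2}, define integers $\hat c(n)$ by
\[ -\frac{\vartheta_1^2}{\eta^6}=\frac{\big(\sum_{m\in\Z}(-1)^mq^{m(m+1)/2}y^{m+1/2}\big)^2}{\prod_{n>0}(1-q^n)^6}=\sum_{n,l}\hat c(4n-l^2)\,q^ny^l. \]
The coefficient of $y^0$ in the numerator is $-\sum_{m\in\Z}q^{m(m+1)}$. So the number \eqref{eq:prediction} is $-\hat c(4N)$.

\begin{theorem}\label{thm:explicit}
Let $\kappa_+=\kappa_-=1$ and $N\geq1$. For every non-resonant $(b,c)$, the scheme $\Vac(b,c)$ is finite of length $-\hat c(4N)$. For generic $(b,c)$ it is reduced.
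\end{theorem}

\begin{proof}
The non-resonant couplings form a smooth irreducible variety. The family of schemes $\Vac(b,c)$ is affine over it, and is proper by Proposition \ref{prop:proper}. Hence it is finite. It is locally cut out by $\dim\cM$ equations in the product of $\cM$ with the base, so it is a local complete intersection and is flat. Its degree is therefore constant, and Theorem \ref{thm:main} with $\nu=0$ gives both claims.
\end{proof}

\end{document}
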